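\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Synchronising groups of diagonal type]{Synchronising groups of diagonal type:\\ a reduction to four clique problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bamberg, Giudici, Lansdown and Royle proved that $\PSL(2,p)\times\PSL(2,p)$, in its diagonal action, is separating for $p=13$ and $p=17$. Their proof uses a case analysis of inner distributions, followed by machine computations on $26$ graphs. We give a short argument, by hand, that replaces the case analysis and $22$ of the computations. This falls short of an independent proof of their theorem: for the other four graphs we still rely on their computations.
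\end{abstract}

\maketitle

\section{Introduction}

A permutation group on a finite set is \emph{synchronising} if, together with any one non-permutation, it generates a semigroup containing a constant map. Such a group is primitive, and is of affine, almost simple or diagonal type \cite{survey}. Bray, Cai, Cameron, Spiga and Zhang \cite{Bray} proved that in the diagonal case the socle has only two factors, and that for these groups being synchronising is equivalent to being \emph{separating} (see Section~\ref{sect:background}). The first examples of diagonal type were found by Bamberg, Giudici, Lansdown and Royle.

\begin{theorem}[{\cite[Theorem 1.1]{BGLR}}]\label{main1}
For $p\in\{13,17\}$, the diagonal action of $\PSL(2,p)\times\PSL(2,p)$ on $\PSL(2,p)$ is separating, and therefore synchronising.
\end{theorem}

For $p=13$, the proof in \cite{BGLR} works through fifteen cases for the inner distribution of a clique, quotes a result on sharply transitive sets, and treats three graphs by computer. For $p=17$, the case analysis is itself done by computer, and so are the $23$ graphs that survive it.

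For a set $I$ of integers greater than $1$, let $\Gamma_I$ be the graph on $\PSL(2,p)$ in which $a$ and $b$ are adjacent when the order of $a^{-1}b$ lies in $I$. We prove the following without a computer and without using any result of \cite{BGLR}.

\begin{theorem}\label{main2}
Let $G=\PSL(2,p)\times\PSL(2,p)$, in its diagonal action.
\begin{enumerate}
\item For $p=13$, the group $G$ is separating if and only if $\Gamma_{2,6,7}$ has no clique of size $28$.
\item For $p=17$, the group $G$ is separating if and only if $\Gamma_{3,8,9}$ has no clique of size $36$, and neither $\Gamma_{3,4,8,9}$ nor $\Gamma_{2,3,8,9}$ has a clique of size $72$.
\end{enumerate}
\end{theorem}

\emph{We have not been able to exclude these four cliques by hand.} Their non-existence is established by four of the computations in \cite{BGLR}, which we have not repeated. So this paper simplifies the proof of Theorem~\ref{main1} only in part, and leaves the following open.

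\begin{problem}
Show, without a computer, that the four cliques in Theorem~\ref{main2} do not exist.
\end{problem}

We study the two sets that would witness non-separation, rather than the invariant graphs. One of the sets turns out to contain exactly $m$ elements mapping any given point of the projective line to any other, where $m$ divides $(p-1)/2$. A parity count shows that $m$ is even, a product formula eliminates three further cases, and a dimension count in characteristic $p$ shows that $m\ne(p-1)/2$.

Several ingredients come from earlier work. Lemma~\ref{orth} is Delsarte's design-orthogonality \cite{delsarte}, written for groups, and its combination with Galois conjugacy is used in \cite{BGLR} and developed in \cite{LM}. Lemma~\ref{cyclo} is the argument behind condition (T1) of Coven and Meyerowitz \cite{CM} for tilings of the integers. The case $m=1$ of Lemma~\ref{even} is the known result on sharply transitive sets quoted in \cite[Lemma 3.4]{BGLR}, and we claim no priority for the parity method. The product formula in Lemma~\ref{segre} extends to all $m$ the form of Segre's lemma of tangents that Eberhard \cite{Eberhard} uses for $m=1$. Lemma~\ref{fisher} also follows from the theorem of Bamberg and Mattheus \cite{BM} that $\SL(2,p)$ has no sharply transitive subset for $p\ge13$. We take their vanishing of sums of symmetric powers, but finish with a Fisher-type inequality, as in design theory, in place of their congruence and second moment calculation.

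\section{Background}\label{sect:background}

\subsection{Separation and diagonal actions}

A transitive group $G$ on $\Omega$ is \emph{non-separating} if there are subsets $A$ and $B$, each with more than one element, such that $|A||B|=|\Omega|$ and $|A\cap B^g|=1$ for all $g\in G$. Otherwise it is \emph{separating}, and it is then synchronising \cite{survey}.

Let $T$ be a nonabelian finite simple group, and let $G=T\times T$ act on $T$ by $t^{(g,h)}=g^{-1}th$. The \emph{quotients} of a subset $X\subseteq T$ are the elements $g^{-1}h$ with $g,h\in X$ distinct. For a representation $\rho$ of $T$, put $\rho(X)=\sum_{g\in X}\rho(g)$, and say that $X$ \emph{annihilates} $\rho$ if $\rho(X)=0$. If $X$ annihilates a complex representation with character $\chi$, then
\begin{equation}\label{eq:trace}
\sum_{h\in X}\chi(g^{-1}h)=0\qquad\text{for all }g\in X.
\end{equation}
The rank of $\rho(X)$ is unchanged when $\rho$ is replaced by a Galois conjugate. In particular, $X$ annihilates all of the conjugates of $\rho$ or none of them.

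\begin{lemma}\label{orth}
Suppose that $A$ and $B$ witness that $T\times T$ is non-separating.
\begin{enumerate}
\item No quotient of $A$ is conjugate to a quotient of $B$.
\item Every nontrivial irreducible complex representation of $T$ is annihilated by $A$ or by $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a^{-1}a'=h^{-1}b^{-1}b'h$ with $a\ne a'$, then both $a$ and $a'$ lie in $A\cap(ah^{-1}b^{-1})Bh$. This proves (1). For (2), take $\rho$ to be unitary. Given $h\in T$, every element of $T$ is uniquely of the form $ahb^{-1}$ with $a\in A$ and $b\in B$. Hence $\rho(A)\rho(h)\rho(B)^*=\rho(T)=0$. The matrices $\rho(h)$ span the full matrix algebra, so $\rho(A)=0$ or $\rho(B)=0$.
\end{proof}

\subsection{Representations of $\PSL(2,p)$}

From now on $p\in\{13,17\}$ and $T=\PSL(2,p)$. Put $r=(p+1)/2$, which is odd. Let $V=\F_p^2$, with the form $\langle v,w\rangle=\det(v,w)$, and let $T$ act on the left on the $p+1$ points of the projective line. A nonidentity element is \emph{nonsplit}, \emph{unipotent} or \emph{split} according as it fixes $0$, $1$ or $2$ points. Its order then divides $r$, $p$ or $(p-1)/2$, respectively.

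Choose a vector $v_x$ spanning each point $x$. Choose also a preimage in $\SL(2,p)$ of each $g\in T$, and denote it by $g$ again. Define $\mu(g,x)\in\F_p^*$ by
\[
gv_x=\mu(g,x)\,v_{gx}.
\]
In the cyclic group $C=\F_p^*/\{\pm1\}$, of order $(p-1)/2$, we have $\mu(gh,x)=\mu(g,hx)\mu(h,x)$. So each character $\theta$ of $C$ gives a monomial representation $\rho_\theta$ of $T$, of degree $p+1$, defined by
\[
\rho_\theta(g)e_x=\theta(\mu(g,x))\,e_{gx}.
\]
As $p\equiv1\pmod4$, the quadratic character $\eta$ of $\F_p^*$ is a character of $C$. The nontrivial irreducible complex representations of $T$ are as follows \cite[\S5.2]{FH}.
\begin{itemize}
\item The Steinberg representation $\St$, where $\rho_1=1\oplus\St$.
\item The $\rho_\theta$ with $\theta^2\ne1$.
\item Two Galois conjugate representations $\xi_1,\xi_2$, where $\rho_\eta=\xi_1\oplus\xi_2$. The difference of their characters is $\sqrt p$ and $-\sqrt p$ on the two unipotent classes, and $0$ elsewhere.
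\item Representations $\varphi_\psi\cong\varphi_{\psi^{-1}}$ of degree $p-1$, where $\psi$ is a nontrivial character of a cyclic subgroup $D$ of order $r$. The character of $\varphi_\psi$ is $-1$ on unipotent elements, $0$ on split elements, and $-\psi(d)-\psi(d)^{-1}$ on the conjugates of a nonidentity element $d\in D$.
\end{itemize}

We also use the symmetric powers $S_k$ of $V$. For $0\le k\le p-1$ these are irreducible, self-dual $\F_p\SL(2,p)$-modules of dimension $k+1$, and $S_1\otimes S_k\cong S_{k+1}\oplus S_{k-1}$ for $1\le k\le p-2$ (see \cite[\S\S3, 7]{Alperin}). Induction gives the Clebsch--Gordan rule
\begin{equation}\label{eq:CG}
S_k\otimes S_l\cong S_{k+l}\oplus S_{k+l-2}\oplus\dots\oplus S_{|k-l|}\qquad(k+l\le p-1).
\end{equation}
For even $k$, the module $S_k$ is a module for $T$.

\section{Analysis}

Suppose that $A$ and $B$ witness that $T\times T$ is non-separating. Since $|A||B|=p(p^2-1)/2$, we may name the sets so that $p$ divides $|B|$ and does not divide $|A|$.

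\begin{lemma}\label{basic}
The set $A$ has no unipotent quotient, and it annihilates $\St$.
\end{lemma}

\begin{proof}
On a noncentral $p$-regular element with eigenvalues $\lambda^{\pm1}$, lifted to complex roots of unity, the Brauer character of $S_0\oplus S_{p-3}$ is
\[
1+\frac{\lambda^{p-2}-\lambda^{2-p}}{\lambda-\lambda^{-1}}=
\begin{cases}0&\text{if }\lambda^{p-1}=1,\\ -\lambda^2-\lambda^{-2}&\text{if }\lambda^{p+1}=1.\end{cases}
\]
So for some faithful $\psi$, the reduction of $\varphi_\psi$ modulo $p$ has a trivial composition factor. On that factor $\sum_{a\in A}a$ acts as $|A|\ne0$, so $A$ does not annihilate $\varphi_\psi$. Hence $B$ annihilates all three conjugates of $\varphi_\psi$. The sum of their characters is negative only on unipotent elements: it is $0$ on split elements, and is $1$, $0$, $3$ on nonsplit elements of order $7$, $9$, $3$, respectively. By \eqref{eq:trace}, $B$ has a unipotent quotient.

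One of $A$ and $B$ annihilates both $\xi_1$ and $\xi_2$. Applying \eqref{eq:trace} to the difference of their characters, we see that the quotients of this set meet both unipotent classes or neither. Whichever set it is, Lemma~\ref{orth}(1) shows that $A$ has no unipotent quotient.

Now suppose that $B$ annihilates $\St$. Then every entry of the integer matrix $\rho_1(B)$ is $|B|/(p+1)$. So $p(p+1)$ divides $|B|$, and $|A|\le(p-1)/2$. Since $B\ne T$, some nontrivial irreducible representation is not annihilated by $B$. Thus $A$ annihilates $\St$, some $\rho_\theta$, or some $\varphi_\psi$. Each of these has degree at least $p-1$, and character values of modulus at most $2$ off the identity. By \eqref{eq:trace}, $p-1\le2(|A|-1)$, a contradiction. So it is $A$ that annihilates $\St$.
\end{proof}

For points $x$ and $y$, call $A_{xy}=\{a\in A: ax=y\}$ a \emph{cell} of $A$, and define $B_{xy}$ likewise. By Lemma~\ref{basic}, all cells of $A$ have the same size $m$. Therefore
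\[
|A|=m(p+1),\qquad |B|=pn,\qquad mn=(p-1)/2
\]
for some integer $n$. If $a,b\in A_{xy}$ are distinct, then $a^{-1}b$ fixes $x$ and is not unipotent. So it is split, and its order is that of $\mu(b,x)/\mu(a,x)$ in $C$. Every split quotient of $A$ arises in this way.

Fix a generator of $C$, and write $\log$ for the logarithm to this base. By the above, the set
\[
L_{xy}=\{\log\mu(a,x):a\in A_{xy}\}
\]
consists of $m$ distinct residues modulo $(p-1)/2$. Let $f_{xy}(t)=\sum_{i\in L_{xy}}t^i$, with $0\le i<(p-1)/2$. The $(y,x)$-entry of $\rho_\theta(A)$ is $f_{xy}(\zeta)$, where $\zeta$ is the value of $\theta$ on the generator.

Let $K$ be the set of prime powers $d>1$ dividing $(p-1)/2$ such that $A$ annihilates $\rho_\theta$ for the characters $\theta$ of order $d$. So $K\subseteq\{2,3\}$ for $p=13$, and $K\subseteq\{2,4,8\}$ for $p=17$. For $d\in K$, the cyclotomic polynomial $\Phi_d$ divides every $f_{xy}$.

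\begin{lemma}\label{cyclo}
We have $m=\prod_{d\in K}\Phi_d(1)$.
\end{lemma}

\begin{proof}
The product divides $f_{xy}(1)=m$. By Lemma~\ref{orth}(2), the same argument shows that the product of the $\Phi_d(1)$ over the other prime powers $d>1$ dividing $(p-1)/2$ divides every $|B_{xy}|$. So it divides $|B|=pn$, and hence $n$. The two products multiply to $(p-1)/2=mn$, so they equal $m$ and $n$.
\end{proof}

\begin{lemma}\label{even}
The integer $m$ is even.
\end{lemma}

\begin{proof}
We evaluate in two ways the sign
\[
E=\prod\eta\bigl(\langle av_x,bv_x\rangle\bigr),
\]
where the product is over all points $x$ and unordered pairs $\{a,b\}\subseteq A$ with $ax\ne bx$. It is well defined because $\eta(-1)=1$.

First fix $x$. The factor for $\{a,b\}$ is $\eta(\mu(a,x))\,\eta(\mu(b,x))\,\eta(\langle v_{ax},v_{bx}\rangle)$. Each $a$ occurs in $mp$ pairs, and each pair of distinct points occurs $m^2$ times as $\{ax,bx\}$. Writing $\kappa=\prod_{\{y,z\}}\eta(\langle v_y,v_z\rangle)$, we obtain
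\[
E=\kappa^{m^2(p+1)}\prod_{a\in A}\Bigl(\prod_x\eta(\mu(a,x))\Bigr)^{mp}=1,
\]
since $p+1$ is even and the homomorphism $g\mapsto\prod_x\eta(\mu(g,x))$ from $T$ to $\{\pm1\}$ is trivial.

Now fix $\{a,b\}$. The quadratic form $v\mapsto\langle av,bv\rangle$ vanishes exactly at the fixed points of $a^{-1}b$. If $a^{-1}b$ is split, the form is hyperbolic, and takes nonsquare values at $(p-1)/2$ points, an even number. If $a^{-1}b$ is nonsplit, the form is equivalent to the norm form of $\F_{p^2}$, and takes nonsquare values at $r$ points, an odd number. So $E=(-1)^N$, where $N$ is the number of pairs with nonsplit quotient. Hence $N$ is even.

Given $a\in A$, there are $(m-1)(p+1)$ pairs $(b,x)$ with $b\in A\setminus\{a\}$ and $bx=ax$. So $a^{-1}b$ is split for $(m-1)r$ elements $b\in A$, and is nonsplit for the other $(m+1)r-1$ elements $b\ne a$. Thus $N=mr\bigl((m+1)r-1\bigr)$, which is odd if $m$ is odd.
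\end{proof}

\begin{lemma}\label{segre}
We have $2\in K$.
\end{lemma}

\begin{proof}
For $p=13$ this follows from Lemmas~\ref{cyclo} and~\ref{even}, so let $p=17$. Put $P(x,y)=\prod_{a\in A_{xy}}\mu(a,x)\in\F_p^*$, and consider the product of $\langle av_x,v_y\rangle$ over all $a\in A\setminus A_{xy}$. The factor for $a$ equals $\mu(a,x)\langle v_z,v_y\rangle$ if $a\in A_{xz}$, and it equals $\mu(a,z)^{-1}\langle v_x,v_z\rangle$ if $a\in A_{zy}$. Hence
\[
\prod_{z\ne y}P(x,z)\langle v_z,v_y\rangle^m=\prod_{z\ne x}P(z,y)^{-1}\langle v_x,v_z\rangle^m .
\]
On inserting the missing factors $P(x,y)$ and $P(x,y)^{-1}$, we find that $P(x,y)^2$ is a function of $x$ times a function of $y$. Therefore
\begin{equation}\label{eq:segre}
P(x,y)P(x',y')=\pm P(x,y')P(x',y)\qquad\text{for all }x,x',y,y'.
\end{equation}

Suppose that $2\notin K$. As $m$ is even, $K$ is $\{4\}$, $\{8\}$ or $\{4,8\}$, and $m$ is $2$, $2$ or $4$, respectively. Each $f_{xy}$ is divisible by $1+t^2$, by $1+t^4$, or by both. So $L_{xy}=i_{xy}+L$ for some $i_{xy}$, where $L$ is $\{0,2\}$, $\{0,4\}$ or $\{0,2,4,6\}$, respectively. The $(y,x)$-entry of $\rho_\eta(A)$ is then $m(-1)^{i_{xy}}$, while
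\[
\log P(x,y)\equiv m\,i_{xy}+\sum_{j\in L}j\pmod 8 .
\]
Since $2m$ divides $8$, equation \eqref{eq:segre} gives $i_{xy}+i_{x'y'}\equiv i_{xy'}+i_{x'y}\pmod2$. So $\rho_\eta(A)$ has rank $1$. But its rank is even, because $\rho_\eta$ is the sum of two Galois conjugate representations.
\end{proof}

\begin{lemma}\label{fisher}
We have $m\ne(p-1)/2$.
\end{lemma}

\begin{proof}
Suppose that $m=(p-1)/2$. Then each $L_{xy}$ contains every residue. So for each nonzero $v\in V$, the vectors $\pm av$ with $a\in A$ run once through $V\setminus\{0\}$. For even $k$ with $0<k\le p-1$, it follows that
\[
2S_k(A)v^k=\sum_{w\in V}w^k=0,
\]
because a monomial of degree less than $2(p-1)$ sums to zero over $\F_p^2$. The powers $v^k$ span $S_k$, so $A$ annihilates $S_k$.

Let $k$ and $l$ be even and at most $(p-1)/2$. By \eqref{eq:CG} and self-duality, averaging over $A$ projects $\Hom(S_l,S_k)$ onto its trivial summand, which is zero unless $k=l$. That is,
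\begin{equation}\label{eq:schur}
\frac1{|A|}\sum_{a\in A}S_k(a)\,X\,S_l(a^{-1})=
\begin{cases}\dfrac{\tr X}{k+1}\,I&\text{if }k=l,\\[1ex] 0&\text{if }k\ne l,\end{cases}
\end{equation}
for every linear map $X\colon S_l\to S_k$. Define matrices $M$ and $M'$ over $\F_p$ by
\[
M_{(k,i,j),\,a}=S_k(a)_{ij},\qquad M'_{a,\,(k,i,j)}=\frac{k+1}{|A|}\,S_k(a^{-1})_{ji},
\]
where $a\in A$, $k\le(p-1)/2$ is even, and $0\le i,j\le k$. Taking $X$ to be a matrix unit in \eqref{eq:schur} gives $MM'=I$. So $M$ has at least as many columns as rows.

For $p=17$, this says that $144\ge1+9+25+49+81=165$, which is false. For $p=13$, we have $|A|=84=1+9+25+49$. So $M$ is square, and $M'M=I$. Hence, for distinct $a,b\in A$,
\[
\sum_{k\in\{0,2,4,6\}}(k+1)\tr S_k(a^{-1}b)=0 .
\]
Choose $a$ and $b$ in one cell so that $a^{-1}b$ has order $2$. Then $\tr S_k(a^{-1}b)=(-1)^{k/2}$, and the sum is $1-3+5-7=-4$, which is nonzero in $\F_{13}$.
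\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that $G$ is non-separating. By Lemmas~\ref{cyclo}, \ref{segre} and~\ref{fisher}, $K$ is one of the four sets in Table~\ref{tab:cases}. The nonsplit quotients of $A$ have order $7$ if $p=13$, and order $3$ or $9$ if $p=17$. The orders of the split quotients are those of the differences within the sets $L_{xy}$.
\begin{itemize}
\item If $K=\{2\}$, then $L_{xy}$ consists of two residues of opposite parity. The orders are $2$ or $6$ for $p=13$, and $8$ for $p=17$.
\item If $K=\{2,4\}$, then $f_{xy}\equiv1+t+t^2+t^3\pmod{t^4-1}$. So the elements of $L_{xy}$ are distinct modulo $4$, and the orders are $4$ or $8$.
\item If $K=\{2,8\}$, then $L_{xy}=\{i,i+4,j,j+4\}$ with $i-j$ odd, and the orders are $2$ or $8$.
\end{itemize}
In each case, $A$ is a clique of the stated size in the stated graph.

Conversely, let $U$ be the image in $T$ of the upper unitriangular matrices, and let $s$ generate the image of the diagonal matrices. In each row of Table~\ref{tab:cases}, the set $B$ is a coclique of the graph. If $A$ is a clique of the stated size, then $|A\cap B^g|\le1$ for all $g\in G$. The average of $|A\cap B^g|$ is $|A||B|/|T|=1$, so equality always holds, and $G$ is non-separating.
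\end{proof}

\begin{table}[ht]
\begin{center}
\begin{tabular}{clclclc}
\toprule
$p$ & $K$ & $m$ & Graph & $|A|$ & Coclique $B$ & $|B|$\\
\midrule
$13$ & $\{2\}$ & $2$ & $\Gamma_{2,6,7}$ & $28$ & $U\langle s^2\rangle$ & $39$\\
$17$ & $\{2\}$ & $2$ & $\Gamma_{3,8,9}$ & $36$ & $U\langle s^2\rangle$ & $68$\\
$17$ & $\{2,4\}$ & $4$ & $\Gamma_{3,4,8,9}$ & $72$ & $U\cup Us^4$ & $34$\\
$17$ & $\{2,8\}$ & $4$ & $\Gamma_{2,3,8,9}$ & $72$ & $U\cup Us^2$ & $34$\\
\bottomrule
\end{tabular}
\end{center}
\caption{The four remaining cases.}\label{tab:cases}
\end{table}

\begin{proof}[Deduction of Theorem \ref{main1} from four computations in \cite{BGLR}]
For $p=13$, the graph $\Gamma_{2,6,7}$ is the complement of $\Gamma_{3,13}$, whose coclique number is computed to be $22$ in \cite[Lemma 3.5]{BGLR}. For $p=17$, the three cliques are excluded with a constraint solver in the rows $I=\{3,8,9\}$, $\{3,4,8,9\}$ and $\{2,3,8,9\}$ of \cite[Table 2]{BGLR}. Given these four facts, Theorem~\ref{main2} shows that both groups are separating, and hence synchronising.
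\end{proof}

\end{document}
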